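\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Main Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{para}[theorem]{}

\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
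\newcommand{\sF}{\mathsf F}\newcommand{\sG}{\mathsf G}\newcommand{\sS}{\mathsf S}
\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbb G}\newcommand{\Z}{\mathbb Z}
\newcommand{\cor}{\mathrm{cor}}\newcommand{\op}{\mathrm{op}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}\newcommand{\Kp}{K^{\partial}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator*{\colim}{colim}

\title{Six-Functor-Formalisms on $\infty$-Geometric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Local six-functor-formalisms are known to extend from a site to $k$-geometric stacks for every finite $k$. This article treats the case $k=\infty$. For a class of stacks with enough smooth charts, we identify the space of admissible extensions of a local formalism with the space of extensions of one map, which is defined on a non-linear $K$-theory and records the dualizing objects. For a motivic formalism, an extension to all $\infty$-geometric Artin stacks turns out to be the same thing as a nullhomotopy of its $J$-homomorphism. Thus periodic \'etale sheaves extend, whereas the stable motivic homotopy category does not. Every local formalism with hyperdescent extends to the stacks whose iterated atlases are eventually \'etale.

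\tableofcontents

\section{Introduction}

A \emph{six-functor-formalism} on a site $\cS$ with finite limits provides categories $\cD(S)$ and adjoint pairs $(f^*,f_*)$, $(f_!,f^!)$, $(\otimes,\mathcal{HOM})$, tied together by base change and the projection formula. As in \cite{LZ,GR,HM}, we encode it as a lax symmetric monoidal functor
\[ \cD:\cS^{\cor}\to\PrL \]
from correspondences to presentable $\infty$-categories. On a stack $X$ there are two candidates for its value,
\[ \cD^*(X)=\lim_{S\to X}\bigl(\cD(S),f^*\bigr),\qquad \cD^!(X)=\lim_{S\to X}\bigl(\cD(S),f^!\bigr). \]
The first carries $f^*$, $f_*$ and $\otimes$, and the second carries $f_!$ and $f^!$. An extension of $\cD$ to a class $\cA$ of stacks, with $f_!$ defined for \emph{all} morphisms, is \emph{admissible} if it agrees with both. We write $\Ext(\cD,\cA)$ for the space of admissible extensions.

The formalism is \emph{local} if it satisfies descent for both pull-backs and if $f^!$, for smooth $f$, commutes with $*$-pull-backs and tensor products. It is \emph{strongly local} if the objects $f^!1$ are moreover invertible. Working with derivators, H\"ormann \cite[Main Theorem 12.3]{Hor} proved that a local formalism has an admissible extension to the stacks which are $k$-geometric, in the sense of To\"en--Vezzosi \cite{TV}, for some finite $k$. For $\infty$-categories, extensions to higher Artin stacks are due to Liu--Zheng \cite{LZ} and, together with uniqueness, to Khan \cite{Kha}. Scholze \cite{Sch} and Heyer--Mann \cite[Theorem 3.4.11]{HM} allow far more general covers.

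All these constructions are inductive: a functor $f_!$ with source $X$ is obtained from an atlas $u:U\to X$ for which $u_!$ is already available. For a stack such as $\prod_{n\geq0}\mathrm B^{2n}\G_a$, or the constant stack on the homotopy type $S^2$, the induction has no starting point. These stacks are \emph{$\infty$-geometric}: they have a smooth atlas, so do the fibers of the atlas, and so on, but the process need not stop (cf.\ \ref{PINFTY}). The objective of this article is to determine when, and in how many ways, the six functors exist on such stacks.

\medskip\noindent\emph{Coherence of the dualizing objects:}\medskip

For $T\in\cS$, consider the smooth morphisms $p:Z\to T$ in $\cA$ equipped with a section $z$. Their partial $K$-theory, in the sense of Yuan \cite{Yua}, is a presheaf $\Kp_\cA$ of commutative monoids on $\cS$. We write $K_\cA$ for its group completion. A local formalism on $\cS$ has a \emph{dualizing class}
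\[ \omega_\cD:\Kp_\cS\to\cD^{\simeq},\qquad (Z,z)\mapsto z^*p^!1 . \]
We call $\cA$ \emph{geometric} if it contains $\cS$, is closed under finite limits, and each of its objects is the colimit of its smooth charts. The $\infty$-geometric hypersheaves form such a class.

\medskip\noindent\textbf{Main Theorem \ref{MAIN}.} \emph{Let $\cD$ be a local six-functor-formalism on $\cS$ and let $\cA$ be a geometric class. Then every admissible extension is local, and passing to dualizing classes is an equivalence}
\[ \Ext(\cD,\cA)\ \simeq\ \fib_{\omega_\cD}\bigl(\Map(\Kp_\cA,\cD^\simeq)\to\Map(\Kp_\cS,\cD^\simeq)\bigr). \]
\emph{If $\cD$ is strongly local, one may replace $\Kp$ by $K$ and $\cD^\simeq$ by $\Pic\cD$.}\medskip

No truncatedness is assumed. Existence and uniqueness at finite levels follow by applying the theorem in situations where the two $K$-theories coincide (Corollary~\ref{FINITE}). In the hypercomplete setting one also obtains, with no further condition on $\cD$, an extension to all stacks of finite level over $\infty$-geometric Deligne--Mumford stacks (Corollary~\ref{ETALE}). These include the constant stacks on arbitrary homotopy types.

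\medskip\noindent\emph{Example:}\medskip

Let $\cS$ consist of the separated schemes of finite type over a Noetherian base, and let $\cA^{(\infty)}$ be the class of all $\infty$-geometric (Nisnevich-)Artin stacks. Call $\cD$ \emph{motivic} if it is stable, strongly local, $\A^1$-invariant and satisfies localization. Restricting $\omega_\cD$ to vector bundles gives the $J$-homomorphism $J:K^{\mathrm{vb}}\to\Pic\cD$, which is defined on ordinary algebraic $K$-theory and sends a bundle to its Thom object.

\medskip\noindent\textbf{Theorem \ref{MOTIVIC}.} \emph{For a motivic formalism $\cD$, the space $\Ext(\cD,\cA^{(\infty)})$ is equivalent to the space of nullhomotopies of $J$.}\medskip

For instance, \'etale sheaves of modules over $\bigoplus_{r\in\Z}\Z/n(r)[2r]$ have six functors for all morphisms of $\infty$-geometric Artin stacks. On the other hand, an extension forces $1(1)[2]\cong1$. So there is none for $\mathrm{SH}$, for integral or rational \'etale motives, or for ordinary \'etale sheaves. This also confirms, for Ayoub's $\mathrm{SH}$, the doubt expressed in \cite[Section 5]{Hor} about an extension to all simplicial presheaves (Remark~\ref{NOGO}).

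The classification concerns $\infty$-categorical formalisms and uses the tensor product. We make no existence claim for derivators without an $\infty$-categorical enhancement. Remark~\ref{NOGO} applies in both languages.

\medskip\noindent\emph{Method and related work:}\medskip

Instead of an induction, we build by hand one universal formalism $\cR$ on $\cA$ out of an extension of $\omega_\cD$. Its values are categories of sheaves on sites in which all morphisms are smooth. We then show that restriction to $\cS$ is an equivalence on $\cR$-algebras. This last step is a categorified form of Dress's induction theorem for Green functors \cite{Dre}.

Dauser--Kuijper \cite{DK} found that $K$-theory obstructs the uniqueness of six functors along non-truncated maps, and proposed twisting formalisms by it. Fisher \cite{Fis} showed that the exchange between $f^*$ and $f^!$ is governed by the partial $K$-theory used here. Proposition~\ref{WEIGHTS} is a multiplicative variant of his theorem, for which we give a separate proof. Universal formalisms for truncated \'etale and proper maps, viewed as algebras for Day convolution, appear in \cite{CKN}.

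\section{Preliminaries and Notation}

\begin{para}
Categories are $\infty$-categories and commutative monoids are $E_\infty$-monoids. We fix an $\infty$-topos $\cX$ and a small dense full subcategory $\cS\subset\cX$ closed under finite limits. Then $\cX$ is a left exact localization of $\PSh(\cS)$ \cite[6.1.5.2]{HTT}. The main examples are the sheaves and the hypersheaves on a subcanonical site. A family of morphisms \emph{covers} if its sum is an effective epimorphism.

By a \emph{stack} we mean an object of $\cX$ with values in a fixed, sufficiently large universe, chosen so that the stacks form a small category. A \emph{class of stacks} is a full subcategory $\cA$ of stacks which contains $\cS$ and is closed under finite limits. A class of morphisms is \emph{stable} if it contains the isomorphisms and is closed under composition and base change. We fix a stable class $P$ of morphisms of stacks and call its members \emph{smooth}.
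\end{para}

\begin{para}
We denote by $\cA^{\cor}$ the category of correspondences $X\xleftarrow{g}Z\xrightarrow{f}Y$ in $\cA$, which is symmetric monoidal under the product of $\cA$. The subcategory with $f$ smooth is $\cA^{\cor,P}$. A correspondence is \emph{backward} if $f$ is invertible and \emph{forward} if $g$ is. These two classes form an orthogonal factorization system; see \cite{HHLN} for this and for span categories in general.

A \emph{formalism} on $\cA$ is a lax symmetric monoidal functor $\cD:\cA^{\cor}\to\PrL$. It sends the correspondence above to $f_!g^*$. We write $\int\cD\to\cA^{\cor}$ for the associated symmetric monoidal coCartesian fibration, and $\cD^*$, $\cD^!$ for the presheaves of categories given by $f^*$ and by the right adjoints $f^!$.
\end{para}

\begin{definition}\label{LOCAL}
A formalism $\cD$ on $\cA$ \textbf{satisfies descent} if $\cD^*$ and $\cD^!$ are restrictions of limit-preserving functors on $\cX^{\op}$. It is \textbf{local} if in addition:
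\begin{itemize}
\item[\rm(CH)] For $f:X\to Y$ smooth and $g:Y'\to Y$ arbitrary in $\cA$, with base changes $f'$ and $g'$, and for $a\in\cD(Y)$, $c\in\cD(Y')$, the exchange morphism
\[ g'^*f^!a\otimes f'^*c\to f'^!(g^*a\otimes c) \]
is an isomorphism.
\end{itemize}
It is \textbf{strongly local} if furthermore $f^!1$ is invertible for all smooth $f$. An \textbf{admissible extension} of a formalism on $\cS$ is an extension to $\cA$ which satisfies descent.
\end{definition}

Axiom (CH) is the conjunction of axioms (O2) and (O4) of \cite{Hor}. If $\cD$ satisfies descent on $\cS$, an extension $\cD'$ is admissible precisely when $\cD'(X)\simeq\lim_{S\to X}\cD(S)$ for both pull-backs.

\begin{para}\label{FACTS}
Two facts will be used repeatedly.
\begin{enumerate}
\item Consider a morphism between two limit cones of categories. Suppose that its components away from the cone point have left (resp.\ right) adjoints commuting with the transition functors. Then the remaining component has a left (resp.\ right) adjoint commuting with the projections \cite[4.7.4.18]{HA}.
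\item If $\cD$ satisfies descent and $(u_i:U_i\to X)_i$ is a cone in $\cA$ which is a colimit cone in $\cX$, then $\colim_iu_{i!}u_i^!a\simeq a$ for all $a\in\cD(X)$. This expresses the full faithfulness of $\cD^!(X)\to\lim_i\cD^!(U_i)$.
\end{enumerate}
\end{para}

\section{\texorpdfstring{$\infty$}{Infinity}-geometric stacks}

\begin{definition}
A \textbf{chart} of a stack $X$ is a smooth morphism $V\to X$ with $V\in\cS$. Let $\Ch(X)$ be the category of charts and \emph{smooth} morphisms over $X$. A class $\cA$ is \textbf{geometric} if $\colim_{V\in\Ch(X)}V\simeq X$ in $\cX$ for all $X\in\cA$.
\end{definition}

The class $\cS$ is geometric. The inductive choice of charts in the next proof follows the construction of coherent atlases in \cite[Appendix B]{Hor}.

\begin{lemma}\label{DENSE}
Let $\cA$ be a class whose objects are covered by their charts. Then $\cA$ is geometric in each of the following cases:
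\begin{enumerate}
\item $V\times_XV'\in\cS$ for all charts $V,V'$ of any $X\in\cA$;
\item $\cX$ is hypercomplete.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the colimit of $\Ch(X)$ in $\PSh(\cS)$. The fiber of $C(T)\to X(T)$ over $x$ is the classifying space of the category $\Ch(X,x)$ of charts equipped with a lift of $x$.

1. If $V_0\in\Ch(X,x)$, the natural smooth morphisms $V\leftarrow V\times_XV_0\to V_0$ contract this category. Hence $C\to X$ is a monomorphism. It becomes an effective epimorphism in $\cX$, and thus an isomorphism.

2. It suffices to show that every map from a sphere of dimension $\geq-1$ to $|\Ch(X,x)|$ extends over the disc after passing to a cover of $T$. Indeed, $C\to X$ and all its iterated diagonals then become effective epimorphisms in $\cX$.

After subdivision, the map is given by a diagram $V:I\to\Ch(X,x)$ on a finite poset. Passing to a cover, fix $V_0\in\Ch(X,x)$ and put $Y_i=V_i\times_XV_0$. We construct a morphism $U\to Y$ of $I$-diagrams under $T$ by descending induction. For $J\subset I_{>i}$ closed upwards, let
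\[ M_i(J)=Y_i\times_{\lim_JY}\textstyle\lim_JU\ \in\cA . \]
Take for $U_i$ a chart of $M_i(I_{>i})$ together with a lift of the $T$-point. This requires refining the cover of $T$, finitely many times in all.

If $j\in I_{>i}\setminus J$ and $I_{>j}\subset J$, then $M_i(J\cup\{j\})\to M_i(J)$ is a base change of $U_j\to M_j(I_{>j})$. Therefore $U_i\to M_i(J)$ is smooth for every $J$. The case $J=\emptyset$ shows that $U_i\to Y_i$ is smooth. The case $J=I_{\geq j}$ shows that $U_i\to Y_i\times_{Y_j}U_j\to U_j$ is smooth. So $V\leftarrow U\to V_0$ is a zigzag of diagrams in $\Ch(X,x)$, and it contracts $V$.
\end{proof}

\begin{para}\label{PINFTY}
Let $\cX$ consist of the hypersheaves on a site $\cS$, and let $P_0$ be a stable class in $\cS$ whose covering families generate the topology. We take the \emph{largest} solution of the recursion by which To\"en--Vezzosi define smooth morphisms.

Call a class $Q$ of morphisms of stacks \emph{self-covering} if it is closed under base change and has the following property. For every $X\to S$ in $Q$ with $S\in\cS$, the stack $X$ is covered by morphisms $u:U\to X$ such that $U\to S$ lies in $P_0$ and $u$ is a finite composite of members of $Q$.

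Unions of self-covering classes are self-covering. So is the class of finite composites of members of $Q$: given $X\to Y\to S$, first cover $Y$ by objects $V$, and then cover each $X\times_YV\to V$. Hence there is a largest self-covering class $P_\infty$, and it is stable. Maximality gives the following principle:
\begin{itemize}
\item[$(\ast)$] A class $Q$ closed under base change lies in $P_\infty$ as soon as it has the property above with $u$ a composite of members of $Q\cup P_\infty$.
\end{itemize}
By $(\ast)$, the class $P_\infty$ contains $P_0$ and the smooth morphisms of every finite level, and membership can be tested after base change to all objects of $\cS$. It is \emph{local on the source}: $X\to Y$ lies in $P_\infty$ if $X$ is covered by morphisms $X_i\to X$ in $P_\infty$ with $X_i\to Y$ in $P_\infty$. Since $P_0$ generates the topology, it is then also local on the target.
\end{para}

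\begin{definition}
A stack is \textbf{$\infty$-geometric} if it is covered by charts w.r.t.\ $P=P_\infty$. These stacks form the category $\cA^{(\infty)}$.
\end{definition}

\begin{lemma}
$\cA^{(\infty)}$ is a geometric class.
\end{lemma}

\begin{proof}
By Lemma~\ref{DENSE} only closure under fiber products is in question. Passing to charts, it suffices to treat $S\times_YT$ with $S,T\in\cS$. For a chart $U$ of $Y$, the stacks $S\times_YU$ and $U\times_YT$ are smooth over $S$ and $T$, so they are covered by charts $S'$ and $T'$. The objects $S'\times_UT'$ are charts covering $S\times_YT$.
\end{proof}

\begin{example}\label{CONSTANT}
Constant stacks are $\infty$-geometric, for any $P_0$. Apply $(\ast)$ to the base changes of maps of constant stacks induced by maps of spaces. Over $S\in\cS$ such a morphism is locally $S\times\underline L\to S$ for a space $L$, and $S\times\underline L$ is covered by base changes of maps $*\to\underline L$. Further examples appear in Lemma~\ref{SWINDLE}.
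\end{example}

\section{Locality in extensions}

From now until the end of Section~\ref{CONCLUSION}, $\cX$ and $P$ are arbitrary and $\cA$ is a geometric class.

\begin{proposition}\label{HEREDITY}
An admissible extension $\cD'$ to $\cA$ of a (strongly) local formalism on $\cS$ is (strongly) local.
\end{proposition}

\begin{proof}
Given $g:Y'\to Y$ in $\cA$ and $c\in\cD'(Y')$, consider for $U\in\cA_{/Y}$ the functors
\[ \theta_U:\cD'(U)\to\cD'(U\times_YY'),\qquad a\mapsto \mathrm{pr}_1^*a\otimes\mathrm{pr}_2^*c . \]
They form a natural transformation for the $!$-push-forwards. Axiom (CH) says that $\theta$ commutes with $!$-pull-back along smooth morphisms.

\textbf{Step 1:} Let $f:X\to Y$ be smooth in $\cS$, with $Y'\in\cA$ arbitrary. The functor $f'_!$ is the limit, along $*$-pull-backs, of the functors $(f_S)_!$ for $S\in\cS_{/Y'}$. By (CH) on $\cS$ and \ref{FACTS}, 1., the functor $f'^!$ commutes with $*$-restriction to each $S$. The exchange morphism therefore restricts on $X\times_YS$ to an exchange morphism in $\cS$, and so it is invertible.

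\textbf{Step 2:} Let $f$ be a chart of $Y\in\cA$. By descent, $\cD'(Y)$ and $\cD'(Y')$ are the limits, along $!$-pull-backs, of $\cD'(V)$ and $\cD'(V\times_YY')$ for $V\in\Ch(Y)$. By Step~1 the $\theta_V$ commute with the transition functors. Applying \ref{FACTS}, 1.\ to their right adjoints, we find that $\theta$ commutes with the projections, and in particular with $f^!$.

\textbf{Step 3:} Let $f:X\to Y$ be any smooth morphism in $\cA$. For each chart $v$ of $X$, both $v$ and $fv$ satisfy (CH). Hence the exchange morphism of $f$ becomes invertible after $!$-pull-back to each $V\times_YY'$. These pull-backs are jointly conservative, so $f$ satisfies (CH).

Finally, suppose that the given formalism is strongly local. To see that $f^!1$ is invertible we may assume $Y\in\cS$, by (CH) and descent. Then $v^!1\otimes v^*f^!1\simeq(fv)^!1$ is invertible for every chart $v$. So each $v^*f^!1$ is invertible, and by descent so is $f^!1$.
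\end{proof}

\section{Coherent dualizing objects}

\begin{definition}
A \textbf{weight system} on $\cA$ is a conservative symmetric monoidal functor $\cF\to\cA^{\cor,P}$ of small categories such that
\begin{enumerate}
\item backward morphisms have coCartesian lifts and forward morphisms have Cartesian lifts; the resulting maps between the fibers $F(X)$ are denoted by $g^*$ and $f^!$;
\item $F(X)\simeq\lim_{S\to X}F(S)$ along $*$-pull-backs, where $S$ runs through $\cS_{/X}$.
\end{enumerate}
\end{definition}

The fibers are spaces. A morphism $a\to b$ over $X\xleftarrow{g}Z\xrightarrow{f}Y$ is an isomorphism $g^*a\simeq f^!b$.

\begin{para}\label{TYPE}
Let $\cD$ be local on $\cA$. Let $F\subset\cD^\simeq|_\cS$ be a subpresheaf of commutative monoids whose values are small unions of components. For $X\in\cA$, let $F(X)\subset\cD(X)^\simeq$ consist of the objects all of whose $*$-pull-backs to $\cS$ lie in $F$. We say that $\cD$ is \emph{of type $F$} if $f^!1\in F(X)$ for all smooth $f:X\to Y$. Since $\cA$ is small, this holds for all sufficiently large $F$.

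In that case, let $\cF_\cD\subset\int\cD$ have the objects $(X,a)$ with $a\in F(X)$, and those morphisms $f_!g^*a\to b$ for which $f$ is smooth and the adjoint $g^*a\to f^!b$ is invertible. By (CH), these morphisms are closed under composition and external products, and $f^!$ preserves $F$. Thus $\cF_\cD$ is a weight system.
\end{para}

\begin{para}\label{KTHEORY}
Let $\cE$ be a category with finite products, an initial object $0$, and a stable class of \emph{fibrations}, whose base changes are required to exist. Let $\sS_n(\cE)$ be the classifying space of the category of chains of fibrations $Z_0\to\dots\to Z_n$ and Cartesian transformations. Under products, $\sS_\bullet(\cE)$ is a simplicial commutative monoid. The chains with $Z_n=0$ form a coreflective subgroupoid, which is therefore equivalent to $\sS_n(\cE)$.

In particular $\sS_0=*$. So the category generated by the simplicial space $\sS_\bullet(\cE)$ has the form $\mathrm B\Kp(\cE)$ for a commutative monoid $\Kp(\cE)$. Its group completion is $K(\cE)=\Omega|\sS_\bullet(\cE)|$. If $\cE$ is pointed and all maps to $0$ are fibrations, then $\sS_\bullet(\cE)$ is Waldhausen's construction for $\cE^{\op}$, and $\Kp$ is partial $K$-theory \cite{Yua}. The monoid $\pi_0\Kp$ is then generated by the objects, with $[Z]=[Z']+[\fib(h)]$ for each fibration $h:Z\to Z'$.

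For $T\in\cS$, let $\cV_\cA(T)$ be the category of smooth morphisms $Z\to T$ in $\cA$ with a section. Its fibrations are the smooth morphisms. Put
\[ \Kp_\cA(T)=\Kp(\cV_\cA(T)),\qquad K_\cA(T)=K(\cV_\cA(T)). \]
The functors $\cV_\cA(T)\subset(\cA_{/T})_*\xleftarrow{\,T\times-\,}\cA_{T/}$ preserve products and are natural in $T$. They induce equivalences on $\sS_\bullet$, because in each case $\sS_n$ is the groupoid of smooth chains $Z_0\to\dots\to Z_n=T$ with a section. We denote the common value by $\sS_\bullet(T)$.
\end{para}

For the following statement, compare Fisher's universal exchange theorem \cite{Fis}.

\begin{proposition}\label{WEIGHTS}
Weight systems on $\cA$ are equivalent to pairs $(F,\omega)$, where $F$ is a presheaf of commutative monoids on $\cS$ and $\omega:\Kp_\cA\to F$ is a homomorphism. Here $F$ is the presheaf of fibers, and $\omega$ sends $p:Z\to T$ with section $z$ to $z^*p^!1$. Restriction of a weight system to $\cS$ corresponds to composition with $\Kp_\cS\to\Kp_\cA$.
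\end{proposition}

\begin{proof}
\textbf{Step 1:} Let $\sG_{m,n}$ be the space of grids $Z:[m]\times[n]\to\cA$ with Cartesian squares and with smooth morphisms in the second direction. This is a bisimplicial commutative monoid. Call $\sF\to\sG$ a \emph{right fibration} if the last vertex gives equivalences $\sF_{m,n}\simeq\sG_{m,n}\times_{\sG_{0,0}}\sF_{0,0}$.

Juran's theorem \cite{Jur} states that passing to commutative squares embeds orthogonal factorization systems fully faithfully into double categories. The image consists of the double categories in which every corner, composed in the wrong order, extends uniquely to a square. Up to reversing the first direction, $\cA^{\cor,P}$ corresponds to $\sG$.

A conservative functor $\cF\to\cA^{\cor,P}$ satisfying axiom 1 inherits the factorization system, and a lift of a grid to $\cF$ is freely determined by its last vertex. It thus gives a right fibration $\sF\to\sG$. Conversely, a right fibration inherits the complete Segal conditions and the corner condition from $\sG$ by base change. It therefore comes from a category whose morphisms over a correspondence are the isomorphisms $g^*a\simeq f^!b$, that is, from a conservative functor satisfying axiom 1. The embedding preserves products. Hence weight systems are the same as homomorphisms of commutative monoids $\sF\to\sG$ which are right fibrations and satisfy axiom 2.

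\textbf{Step 2:} Let $\sG^T$ be the analogue of $\sG$ for $\cA_{T/}$. Its fiber over a grid $Z$ is $\Map(T,Z_{0,0})$. Define
\[ \Phi(\sF)_n(T)=\colim_{[m]\in\Delta^{\op}}(\sF\times_\sG\sG^T)_{m,n}. \]
Then $\Phi(\sG)=\sS_\bullet$, and $\Phi$ is a colimit-preserving functor from bisimplicial spaces over $\sG$ to simplicial presheaves over $\sS_\bullet$. Both slice categories are symmetric monoidal, by the monoid structures of their bases. The functor $\Phi$ is symmetric monoidal, since $(\sG^T)^k\simeq\sG^k\times_\sG\sG^T$ for $k\geq0$ and realization preserves finite products. So the adjunction between $\Phi$ and its right adjoint $\Psi$ lifts to commutative algebras.

Let $\sF\to\sG$ be a right fibration with fibers $F$. Then $\Phi(\sF)_n(T)$ is the classifying space of the category of chains under $T$ equipped with an element of $F(Z_n)$. The coreflection of \ref{KTHEORY} identifies it with $\sS_n(T)\times F(T)$. Thus $\Phi(\sF)\to\sS_\bullet$ is a right fibration of simplicial presheaves, with fiber $F|_\cS$.

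Conversely, let $E\to\sS_\bullet$ be a right fibration. The fiber of $\Psi(E)$ over a grid $Z\in\sG_{m,n}$ is $\Map_{\sS_\bullet}(\Phi(Z),E)$, where
\[ \Phi(Z)_k(T)=\coprod_{\alpha:[k]\to[n]}\Map(T,Z_{m,\alpha(0)}). \]
This is the nerve of a left fibration over $[n]$, in which the fiber $\Map(T,Z_{m,n})$ is cofinal. Therefore the mapping space is $\Map_{\PSh(\cS)}(Z_{m,n},E_0)$. Hence $\Psi(E)$ is a right fibration satisfying axiom 2.

On fibers, the counit is the identity of $E_0$ and the unit is $F(X)\to\lim_{S\to X}F(S)$. So $\Phi$ identifies weight systems with homomorphisms $E\to\sS_\bullet$ which are right fibrations.

\textbf{Step 3:} Right fibrations over a simplicial space are the same as presheaves on the category it generates: both notions turn colimits into limits, and they agree on simplices. The generated category is compatible with finite products. We therefore obtain, naturally in $T$, lax symmetric monoidal presheaves on $\mathrm B\Kp_\cA(T)$. These are the commutative algebras in $\Kp_\cA(T)$-spaces, that is, the commutative monoids under $\Kp_\cA(T)$.

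By construction, $(Z,z)\in\sS_1(T)$ acts on $F(T)$ by $z^*p^!$, which gives the formula for $\omega$. The inclusion $\cS\subset\cA$ induces a morphism between the two right fibrations $\Phi(\sF)$ which is the identity on fibers. This proves the last assertion.
\end{proof}

\begin{definition}
The \textbf{dualizing class} of a local formalism $\cD$ on $\cA$ is the homomorphism $\omega_\cD:\Kp_\cA\to F\subset\cD^\simeq|_\cS$ attached to $\cF_\cD$. It does not change when $F$ is enlarged.
\end{definition}

\section{Construction of extensions}

We attach a formalism to any weight system $\cF$ on $\cA$. Its value at $X$ is generated by symbols $(z:Z\to X,\ b\in F(Z))$, which stand for the objects $z_!b$. The relations are those of \ref{FACTS}, 2.\ for cones of smooth morphisms.

\begin{para}\label{WCON}
In the arrow category of $\cA$, call a morphism $(Z\to X)\to(Z'\to X')$ backward if it is a Cartesian square, and forward if $Z\to Z'$ is smooth. Both classes are stable. Let $\mathcal T$ be the resulting symmetric monoidal span category. A morphism from $Z\to X$ to $Z'\to X'$ in $\mathcal T$ consists of a correspondence $X\leftarrow Y\to X'$ and a smooth $X'$-morphism $h:Z\times_XY\to Z'$.

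Source and target define symmetric monoidal functors $s:\mathcal T\to\cA^{\cor,P}$ and $t:\mathcal T\to\cA^{\cor}$. The forward morphisms $Z\to X$ define a symmetric monoidal transformation $s\Rightarrow t$. Formally, one applies the span construction to the evaluation $\Fun([1],\cA)\times[1]\to\cA$, with the arrow of $[1]$ declared forward. This is natural in $(\cA,P)$ and compatible with products, which accounts for the monoidal structures. Put
\[ \cW=\mathcal T\times_{s,\,\cA^{\cor,P}}\cF . \]
A morphism $(Z\to X,b)\to(Z'\to X',b')$ in $\cW$ is a morphism in $\mathcal T$ together with an isomorphism $\mathrm{pr}_Z^*b\simeq h^!b'$. This description shows that the morphisms with $h$ invertible are locally coCartesian for $t:\cW\to\cA^{\cor}$. They are closed under composition and products, so $t$ is a symmetric monoidal coCartesian fibration \cite[2.4.2.8]{HTT}. Let $W$ be the corresponding lax symmetric monoidal functor to small categories.

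The objects of $W(X)$ are the symbols $(Z\to X,b)$. Its morphisms are the smooth $X$-morphisms $h$ with an isomorphism $b\simeq h^!b'$. In particular, writing $\cA^P$ for the subcategory of smooth morphisms,
\begin{equation}\label{SLICE} W(X)_{/(Z\to X,\,b)}\simeq(\cA^P)_{/Z}. \end{equation}
Finally, $(Z,b)\mapsto(\id_Z,b)$ is a symmetric monoidal functor $\iota:\cF\to\cW$ over $\cA^{\cor}$. It preserves the coCartesian lifts of backward morphisms.
\end{para}

\begin{construction}\label{RCON}
A \emph{resolution} in $W(X)$ is a small cone whose underlying cone $(Z_i\to Z)_i$ is a colimit cone in $\cX$. Let
\[ \cR_\cF(X)\subset\PSh(W(X)) \]
consist of the presheaves which turn resolutions into limit cones.

This is an accessible localization. Indeed, we are inverting those morphisms with representable target which are inverted by the colimit-preserving functor $\PSh(W(X))\to\cX$. They form an accessible, accessibly embedded subcategory of the arrow category, and so are generated under colimits by a set.

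On underlying cones, the functors $f_!$, $g^*$ and $-\boxtimes w$ of $W$ act by the identity, by base change, and by the product with a fixed stack. They preserve resolutions because colimits in $\cX$ are universal. Hence the localizations are compatible with the lax symmetric monoidal functor $\PSh\circ W$, and $\cR_\cF$ is a formalism on $\cA$ \cite[2.2.1.9]{HA}. A morphism of formalisms $\cR_\cF\to\cD$ is the same as a symmetric monoidal transformation $W\to\cD$ which turns resolutions into colimit cones.
\end{construction}

\begin{lemma}\label{COUNIT}
Let $\cD$ be a local formalism of type $F$ on $\cA$. There is a morphism
\[ \varepsilon_\cD:\cR_{\cF_\cD}\to\cD,\qquad(z,b)\mapsto z_!b, \]
natural in isomorphisms of $\cD$ and compatible with restriction to $\cS$. Its composite with $\iota$ is the inclusion $\cF_\cD\subset\int\cD$.
\end{lemma}

\begin{proof}
The symmetric monoidal functor $\cW\to\cF_\cD\subset\int\cD$ lies over $s$ and sends $t$-coCartesian morphisms to coCartesian ones. Its coCartesian transport along $s\Rightarrow t$ is a symmetric monoidal functor over $t$ with the same property, that is, a transformation $W\to\cD$. A resolution of $(z,b)$ is sent to the image under $z_!$ of the cone $(u_{i!}u_i^!b\to b)_i$. This is a colimit cone by \ref{FACTS}, 2. The last assertion holds because $s\Rightarrow t$ restricts to the identity along $\iota$.
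\end{proof}

\section{Properties of the main construction}

\begin{lemma}\label{COMPARISON}
Let $\cF$ be a weight system on $\cA$.
\begin{enumerate}
\item The natural morphism $\cR_{\cF|_\cS}\to\cR_\cF|_\cS$ is an equivalence.
\item For $X\in\cA$ we have $\colim_{S\to X}\cR_\cF(S)\simeq\cR_\cF(X)$ in $\PrL$, along $!$-push-forwards.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W^0(X)\subset W(X)$ be the full subcategory of symbols with $Z\in\cS$. Let $\cR^0(X)$ be the category of presheaves on $W^0(X)$ which turn the resolutions lying in $W^0(X)$ into limit cones. We claim that restriction $\cR_\cF(X)\to\cR^0(X)$ is an equivalence.

By (\ref{SLICE}), the objects of $W^0(X)$ over $(Z\to X,b)$ form the category $\Ch(Z)$. They constitute a resolution, because $\cA$ is geometric. So every object of $\cR_\cF(X)$ is right Kan extended from $W^0(X)$. It remains to show that the right Kan extension $H$ of an object of $\cR^0(X)$ lies in $\cR_\cF(X)$. Using (\ref{SLICE}), regard $H$ as a presheaf on $(\cA^P)_{/Z}$, and let $(Z_i\to Z)_i$ be a resolution.

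The pairs $(i,V)$ with $V\in\Ch(Z_i)$ form a coCartesian fibration over the index category. They give a resolution of $Z$ by objects of $\cS$, and $\lim_{(i,V)}H(V)=\lim_iH(Z_i)$. This settles the case $Z\in\cS$, with arbitrary $Z_i$. It also reduces the general case to the one in which all $Z_i$ lie in $\cS$. In that case consider, with $V$ running through $\Ch(Z)$, the commutative square
\[ \begin{array}{ccc}
H(Z)&\longrightarrow&\lim_iH(Z_i)\\
\downarrow&&\downarrow\\
\lim_VH(V)&\longrightarrow&\lim_{V,i}H(V\times_ZZ_i).
\end{array} \]
The left map is invertible by the definition of $H$. The stacks $V\times_ZZ_i$ resolve $V\in\cS$ for fixed $V$, and they resolve $Z_i\in\cS$ for fixed $i$. So the bottom and right maps are invertible by the case already settled. This proves the claim.

For $X\in\cS$, the functor in 1.\ is left adjoint to the restriction just considered, and so it is an equivalence.

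For 2., observe that $W^0(X)=W^0(*)\times_\cS\cS_{/X}$. Descent in the presheaf topos on $W^0(*)$ gives $\PSh(W^0(X))\simeq\lim_{S\to X}\PSh(W^0(S))$, along restrictions. Every resolution in $W^0(X)$, with vertex $(Z\to X,b)$, comes from $W^0(Z)$. Hence $\cR^0(X)\simeq\lim_{S\to X}\cR^0(S)$. Now pass to left adjoints.
\end{proof}

\begin{proposition}\label{MORITA}
Let $\cR$ be a formalism on $\cA$ such that $\colim_{S\to X}\cR(S)\simeq\cR(X)$ along $!$-push-forwards, for all $X\in\cA$. Then restriction is an equivalence from formalisms under $\cR$ to formalisms on $\cS$ under $\cR|_\cS$. Every formalism $\cD'$ under $\cR$ satisfies $\cD'(X)\simeq\lim_{S\to X}\cD'(S)$ for both pull-backs.
\end{proposition}

\begin{proof}
Formalisms are the commutative algebras in $\Fun(\cA^{\cor},\PrL)$ for Day convolution \cite[2.2.6]{HA}. We compare the categories of modules over $\cR$ and over $\cR|_\cS$.

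Each $X\in\cA^{\cor}$ is self-dual, and duality interchanges forward and backward morphisms \cite[Chapter 9, \S2]{GR}. Consequently $\cR_X:=\cR(X\times-)$ is the free $\cR$-module on the functor corepresented by $X$. For a module $N$ and $\mathcal C\in\PrL$ we thus have
\begin{equation}\label{FREE}
\Map_\cR(\mathcal C\otimes\cR_X,N)\simeq\Map_{\PrL}(\mathcal C,N(X)),\qquad \cR_X\otimes_\cR N\simeq N(X\times-).
\end{equation}
For $f:X\to Y$, the morphism $f_!:\cR_X\to\cR_Y$ induces $f^*$ in the first formula and $f_!$ in the second. By the bar resolution, the modules $\mathcal C\otimes\cR_X$ generate all modules under colimits.

By hypothesis, the covariant functor $(\cR,f_!)$ is the restriction of a colimit-preserving functor on $\PSh(\cS)$. In presheaves we have $\colim_{S\to X}S\times Y=X\times Y$ for all $Y$. Therefore
\[ \cR_X\simeq\colim_{S\to X}\cR_S . \]
Inserting this into (\ref{FREE}) gives, for every module $N$,
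\[ N(X)\simeq\lim_{S\to X}\bigl(N(S),f^*\bigr),\qquad N(X)\simeq\colim_{S\to X}\bigl(N(S),f_!\bigr)\simeq\lim_{S\to X}\bigl(N(S),f^!\bigr). \]
This proves the last assertion, and it shows that restriction of modules is conservative.

Let $j:\cS^{\cor}\to\cA^{\cor}$ be the inclusion. Restriction of modules has the symmetric monoidal left adjoint $\cR\otimes_{j_!j^*\cR}j_!(-)$, where $j_!$ is left Kan extension. By (\ref{FREE}), this adjoint sends $\mathcal C\otimes(\cR|_\cS)_S$ to $\mathcal C\otimes\cR_S$, whose restriction is again $\mathcal C\otimes(\cR|_\cS)_S$. So the unit is invertible on generators. Restriction preserves colimits, so the unit is invertible everywhere. Being conservative, restriction is thus a symmetric monoidal equivalence. Now pass to commutative algebras.
\end{proof}

\section{Conclusion}\label{CONCLUSION}

\begin{maintheorem}\label{MAIN}
Let $\cD$ be a local formalism on $\cS$ and let $\cA$ be a geometric class. Every admissible extension $\cD'$ of $\cD$ to $\cA$ is local, and $\cD'\mapsto\omega_{\cD'}$ is an equivalence
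\[ \Ext(\cD,\cA)\ \simeq\ \fib_{\omega_\cD}\bigl(\Map(\Kp_\cA,\cD^\simeq)\to\Map(\Kp_\cS,\cD^\simeq)\bigr), \]
where the mapping spaces are formed in presheaves of commutative monoids on $\cS$. If $\cD$ is strongly local, then
\[ \Ext(\cD,\cA)\ \simeq\ \fib_{\omega_\cD}\bigl(\Map(K_\cA,\Pic\cD)\to\Map(K_\cS,\Pic\cD)\bigr). \]
\end{maintheorem}

\begin{proof}
Locality is Proposition~\ref{HEREDITY}.

\textbf{Step 1.} Fix $F$ such that $\cD$ is of type $F$, and put $\cF=\cF_\cD$. Let $\Ext_F$ be the space of admissible extensions of type $F$. Let $\Ext(\cF)$ be the space of weight systems on $\cA$ extending $\cF$. By Proposition~\ref{WEIGHTS}, the latter is the space of extensions of $\omega_\cD$ to $\Kp_\cA$ with values in $F$. These two spaces are unions of components of the two sides of the theorem, and they exhaust them as $F$ grows. So it suffices to show that
\[ \alpha:\Ext_F\to\Ext(\cF),\qquad\cD'\mapsto\cF_{\cD'}, \]
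is an equivalence.

\textbf{Step 2.} For $\cF'\in\Ext(\cF)$, Lemma~\ref{COMPARISON}, 1.\ gives $\cR_{\cF'}|_\cS\simeq\cR_\cF$. Let $\mathcal Z$ be the space of triples $(\cF',\cD',\varepsilon')$, where $\cF'\in\Ext(\cF)$ and $\varepsilon':\cR_{\cF'}\to\cD'$ is a morphism of formalisms on $\cA$ extending $\varepsilon_\cD:\cR_\cF\to\cD$.

By Lemma~\ref{COMPARISON}, 2.\ and Proposition~\ref{MORITA}, the projection $\pi_1:\mathcal Z\to\Ext(\cF)$ has contractible fibers. By the same proposition every such $\cD'$ is admissible, and hence local. Lemma~\ref{COUNIT} gives a map
\[ \sigma:\Ext_F\to\mathcal Z,\qquad\cD'\mapsto(\cF_{\cD'},\cD',\varepsilon_{\cD'}). \]

\textbf{Step 3.} Given a triple, let $\gamma:\cF'\to\int\cD'$ be the symmetric monoidal functor induced by $\iota$ and $\varepsilon'$. We claim that $\cD'$ is of type $F$ and that $\gamma$ is an equivalence onto $\cF_{\cD'}$.

Over $\cS$, the functor $\gamma$ is the inclusion of $\cF$. It commutes with $*$-pull-backs, so on the fiber over $X$ it is the inclusion $\lim_{S\to X}F(S)\subset\lim_{S\to X}\cD(S)^\simeq$. It remains to show that
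\begin{equation}\label{GAMMA} \gamma(f^!b)\to f^!\gamma(b) \end{equation}
is invertible for $f:X\to Y$ smooth and $b$ in the fiber over $Y$. This can be checked after $*$-pull-back to the stacks $X\times_YS$. By (CH) for $\cD'$ we may therefore assume $Y\in\cS$.

The charts $v$ of $X$ give a resolution of $(\id_X,f^!b)$, which $\varepsilon'$ turns into a colimit cone. Together with \ref{FACTS}, 2., this exhibits (\ref{GAMMA}) as the colimit of the morphisms
\[ v_!\,\gamma\bigl((fv)^!b\bigr)\to v_!\,(fv)^!\gamma(b). \]
These are invertible, because $fv$ is a morphism of $\cS$. The claim follows.

\textbf{Step 4.} By Step 3, the second projection is a map $\pi_2:\mathcal Z\to\Ext_F$. The functor $\gamma$ is natural in the triple, so it is a homotopy $\pi_1\simeq\alpha\pi_2$. Thus $\pi_2$ has a left inverse. It also has the right inverse $\sigma$. Hence $\pi_2$ and $\alpha$ are equivalences.

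If $\cD$ is strongly local, so is every admissible extension (Proposition~\ref{HEREDITY}). By what we have shown, every extension of $\omega_\cD$ then takes values in $\Pic\cD$, and so factors uniquely through the group completion.
\end{proof}

\begin{para}\label{LEVELS}
Starting from a geometric class $\cA_0$, let $\cA_{k+1}$ consist of the stacks $X$ which are covered by charts and satisfy $Y\times_XY'\in\cA_k$ for all $Y,Y'\in\cA_k$ over $X$. Both conditions are preserved by fiber products, so we obtain classes $\cA_0\subset\cA_1\subset\cdots$. We say that the stacks in their union have \emph{finite level over $\cA_0$}.
\end{para}

\begin{corollary}\label{FINITE}
A local formalism on $\cA_0$ has a contractible space of admissible extensions to the stacks of finite level over $\cA_0$. The extension is local.
\end{corollary}

\begin{proof}
It suffices to pass from $\cA_k$ to $\cA_{k+1}$. Let $\cA_k$ play the role of $\cS$, and let $P'\subset P$ consist of the morphisms whose base changes to objects of $\cA_k$ lie in $\cA_k$. By Lemma~\ref{DENSE}, 1., the class $\cA_{k+1}$ is geometric for both $P$ and $P'$. For $P'$ we have $\cV_{\cA_{k+1}}(T)=\cV_{\cA_k}(T)$ for all $T\in\cA_k$. So the space of extensions is contractible by Main Theorem~\ref{MAIN}. The extension is local for $P$ by Proposition~\ref{HEREDITY}.
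\end{proof}

For $\cA_0=\cS$ this is the $\infty$-categorical counterpart of \cite[Main Theorem 12.3]{Hor}; compare \cite{Kha,HM}. It does not need hyperdescent. The next corollary provides a larger starting class.

\begin{corollary}\label{ETALE}
Let $\cS$ be an ordinary category and let $\cX$ be hypercomplete. Let $P^{\mathrm{et}}\subset P$ be a stable class containing the diagonal of each of its members in $\cS$. Let $\cA_0$ be a class whose objects are covered by charts in $P^{\mathrm{et}}$. Then every local formalism on $\cS$ has a canonical admissible extension to the stacks of finite level over $\cA_0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{DENSE}, 2., the class $\cA_0$ is geometric for $P^{\mathrm{et}}$ and for $P$. We first work with $P^{\mathrm{et}}$. By the assumption on diagonals, all morphisms of $\cV_\cS(T)$ are fibrations. The fibration $T\to Z$ has fiber $T$, so $[Z]=0$. Thus $\Kp_\cS(T)$ is connected and equals $K_\cS(T)$. By the additivity theorem \cite{Bar}, the loop functor acts on $K_\cS(T)$ by $-1$. But the loop functor of an ordinary pointed category is zero. Hence $\Kp_\cS$ is contractible.

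The trivial homomorphism on $\Kp_{\cA_0}$ now defines an admissible extension to $\cA_0$. It is local for $P$ by Proposition~\ref{HEREDITY}, so Corollary~\ref{FINITE} applies.
\end{proof}

\section{Example: Motivic six-functor-formalisms}

\begin{para}\label{SCHEMES}
Let $\cS$ be the category of separated schemes of finite type over a Noetherian scheme $S_0$. Let $\cX$ be the $\infty$-topos of hypersheaves for the \'etale or the Nisnevich topology. Take for $P_0$ the smooth morphisms, and let $P=P_\infty$. Then $\cA^{(\infty)}$ is the class of $\infty$-geometric (Nisnevich-)Artin stacks.

A morphism of schemes $X\to S$ in $P_\infty$ is smooth in the usual sense. Indeed, $X$ is covered by smooth $S$-schemes $U$, and such a cover has sections over an \'etale cover $\{X'\to X\}$. So each $X'$ is a retract of a smooth $S$-scheme $U\times_XX'$.

The same argument applies when $P_0$ consists of the \'etale morphisms, in which case one obtains the $\infty$-geometric Deligne--Mumford stacks. By Corollary~\ref{ETALE}, \emph{every} local formalism therefore extends to the stacks of finite level over these. This class contains the Artin stacks of finite level and, by Example~\ref{CONSTANT}, all constant stacks.
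\end{para}

\begin{definition}
Let $p:\A^1_T\to T$ be the projection, $i$ its zero section and $j$ the complement of $i$. A strongly local formalism $\cD$ on $\cS$ is \textbf{motivic} if its values are stable and, for all $T$, the functor $p^*$ is fully faithful, $j^*$ has a left adjoint $j_\#$, and $j_\#j^*\to\id\to i_*i^*$ is a cofiber sequence.
\end{definition}

For the Nisnevich topology and $S_0$ of finite dimension, $\mathrm{SH}$ is an example. For the \'etale topology, examples are the hypercomplete categories of \'etale motives and of \'etale sheaves of $\Z/n$-modules, with $n$ invertible. See \cite{Ayo,LZ,Kha} and \cite[Section 13]{Hor}. Note that hyperdescent can be tested on the small sites, where $f^!=f^*$. Modules over a commutative algebra in $\cD(S_0)$ form a motivic formalism whenever $\cD$ is one.

\begin{para}
Let $K^{\mathrm{vb}}(T)$ be the $K$-theory of vector bundles on $T$, the fibrations being the surjections. Total spaces with their zero sections give $\nu:K^{\mathrm{vb}}\to K_\cS$. We put
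\[ J=\omega_\cD\circ\nu:K^{\mathrm{vb}}\to\Pic\cD . \]
Thus $J(V)$ is the Thom object of $V$, and $J(\mathcal O)=1(1)[2]$. On affine schemes $K^{\mathrm{vb}}$ is the group completion of the groupoid of vector bundles, and $\Pic\cD$ is a Zariski sheaf. So a nullhomotopy of $J$ is a system of isomorphisms $J(V)\simeq1$, coherently compatible with isomorphisms, pull-backs and direct sums.
\end{para}

\begin{theorem}\label{MOTIVIC}
For a motivic formalism $\cD$, the space $\Ext(\cD,\cA^{(\infty)})$ is equivalent to the space of nullhomotopies of $J$.
\end{theorem}

The proof uses deformation to the normal cone, as in the usual computation of dualizing objects (cf.\ \cite{Zav}), together with an Eilenberg swindle.

\begin{lemma}\label{CONSTANCY}
Let $\cD$ be motivic and let $L\in\cD(\A^1_T)$ be invertible. If $j^*L$ is pulled back from $T$, then so is $L$.
\end{lemma}

\begin{proof}
For any $E$, the morphism $p_*p^*E\to p_*i_*i^*p^*E$ is invertible, so $p_*j_\#j^*p^*E=0$. Hence $p_*L\simeq i^*L$, and likewise for $L^{-1}$. After a twist we may assume $i^*L=1$. There are then morphisms $a:1\to L$ and $b:1\to L^{-1}$ restricting to the identity along $i$. The endomorphism $a\otimes b$ of $1$ is pulled back from $T$, so it is invertible. Thus $a$ is invertible.
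\end{proof}

Let $\cG(T)$ be the category of connective complexes of abelian hypersheaves over $T$ whose underlying stack is smooth over $T$. Its fibrations are the homomorphisms which are smooth and covering. Since $P$ is local on the target, these are the covering homomorphisms with fiber in $\cG(T)$.

\begin{lemma}\label{SWINDLE}
$K(\cG(T))$ is contractible.
\end{lemma}

\begin{proof}
Let $G\in\cG(T)$. The cover $T\to\Sigma G$ is locally a base change of $G\to T$. So it is smooth, and $\Sigma G\in\cG(T)$.

We show that $G^\infty:=\bigoplus_{n\geq0}\Sigma^{2n}G$ also lies in $\cG(T)$. Let $Q$ consist of the morphisms which, locally on the target, are base changes of $\Sigma^kG^\infty\to T$ for some $k\geq0$. For $k\geq1$, the cover $T\to\Sigma^kG^\infty$ lies in $Q$. For $k=0$, the stack $G^\infty=G\times\Sigma^2G^\infty$ is covered by the composites $U\to G\to G\times\Sigma^2G^\infty$, where $U$ is a chart of $G$ and the second morphism lies in $Q$. These covers persist under base change, so $Q\subset P$ by $(\ast)$.

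Both $\Sigma$ and $(-)^\infty$ therefore preserve fibrations and pull-backs along them. The additivity theorem \cite{Bar}, applied to the fibration sequence $G\to0\to\Sigma G$, shows that $\Sigma$ acts on $K(\cG(T))$ by $-1$. The isomorphism $G^\infty\simeq G\oplus\Sigma^2G^\infty$ then shows that the identity acts by zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MOTIVIC}]
Let $\cA$ be $\cS$ or $\cA^{(\infty)}$. Proposition~\ref{DEFORMATION} provides a natural homomorphism $\delta:K_\cA(T)\to K_\cA(\A^1_T)$, with restrictions $\delta_0$ and $\delta_1\simeq\id$ at $0$ and $1$.

Let $\varphi:K_\cA\to\Pic\cD$ be a homomorphism. For $X\in\cV_\cA(T)$, the restriction of $\varphi(\delta X)$ to $\G_{m,T}$ is the pull-back of $\varphi(X)$. By Lemma~\ref{CONSTANCY}, $\varphi\delta$ therefore takes values in the union of components $p^*\Pic\cD(T)\subset\Pic\cD(\A^1_T)$. On this subpresheaf, restriction at $0$ and restriction at $1$ are both inverse to $p^*$. Thus $\varphi\delta_0\simeq\varphi$, naturally in $\varphi$. In other words, $\delta_0$ acts as the identity on $\Map(K_\cA,\Pic\cD)$.

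For $\cA=\cA^{(\infty)}$, the map $\delta_0$ factors through $K(\cG(-))$, which is contractible. Hence
\[ \Map(K_{\cA^{(\infty)}},\Pic\cD)\simeq * . \]
For $\cA=\cS$ we have $\delta_0=\nu\tau$, where $\tau:K_\cS\to K^{\mathrm{vb}}$ takes the tangent space along the section. Since $\tau\nu\simeq\id$, the map $\nu$ induces
\[ \Map(K_\cS,\Pic\cD)\simeq\Map(K^{\mathrm{vb}},\Pic\cD). \]
Main Theorem~\ref{MAIN} now identifies $\Ext(\cD,\cA^{(\infty)})$ with the space of paths from the trivial homomorphism to $J$.
\end{proof}

\begin{example}
Let $\cD$ be the formalism of \'etale sheaves of $\Lambda$-modules, where $\Lambda=\Z/n$ and $n$ is invertible on $S_0$. The trace maps of \cite[XVIII]{SGA} give isomorphisms $J(V)\cong\Lambda(r)[2r]$ for $V$ of rank $r$, compatible with isomorphisms, pull-backs and sums. As $\Pic\cD$ is $1$-truncated, no further coherence is required. So $J$ is the composite of the rank and the homomorphism $\Z\to\Pic\cD(S_0)$, $r\mapsto\Lambda(r)[2r]$.

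The colimit $A=\bigoplus_{r\in\Z}\Lambda(r)[2r]$ of this homomorphism is a commutative algebra, and its multiplication trivializes the homomorphism in $A$-modules. Hence the formalism of $A$-modules has an admissible extension to all $\infty$-geometric Artin stacks.
\end{example}

\begin{remark}\label{NOGO}
By Theorem~\ref{MOTIVIC}, an extension to $\cA^{(\infty)}$ forces $1(1)[2]\cong1$. For $S_0\neq\emptyset$ this fails in $\mathrm{SH}$, in integral or rational \'etale motives, and in \'etale sheaves of $\Z/n$-modules with $n>1$. One sees this by \'etale realization at a geometric point.

The obstruction is already visible in the triangulated categories, so it also applies to admissible extensions in the sense of \cite{Hor}. Let $H_k=\Sigma^k\G_a^\infty$, with structure morphism $q_k$ and base point $e_k$. Suppose that an admissible extension is defined on $H_0,H_1,H_2$, and put $L_k=q_{k!}1$.

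For $k\geq1$, the Dold--Kan correspondence presents $H_k$ as a simplicial scheme whose terms are affine spaces and whose $0$-th term is $S_0$. By descent and $\A^1$-invariance, $q_k^*$ is an equivalence with inverse $e_k^*$. Since $\Omega H_k=H_{k-1}$, base change gives $e_{k!}1\cong q_k^*L_{k-1}$. Applying $q_{k!}$ yields $1\cong L_k\otimes L_{k-1}$. So $L_0$ and $L_2$ are invertible and isomorphic. But $H_0=\G_a\times H_2$, so the K\"unneth formula gives $L_0\cong L_2(-1)[-2]$. Hence $1(1)[2]\cong1$.
\end{remark}

\appendix

\section{Deformation to the tangent stack}

We work in the setting of \ref{SCHEMES}. For a finite locally free $T$-scheme $C$, let $\Res_C$ denote Weil restriction from stacks over $C$ to stacks over $T$. It preserves limits and commutes with base change in $T$. If $C'\subset C$ is closed and finite locally free over $T$, we write $\Res_{C'}X$ for $\Res_{C'}(X\times_CC')$.

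\begin{lemma}\label{WEIL}
Let $f:X\to Y$ be a smooth morphism of stacks over $C$. Then
\[ r_f:\Res_CX\to\Res_{C'}X\times_{\Res_{C'}Y}\Res_CY \]
is smooth. It is covering if $C'\subset C$ is defined by a nilpotent ideal.
\end{lemma}

\begin{proof}
First let $C'=\emptyset$, so that $r_f=\Res_Cf$. Let $Q$ be the class of base changes of all such morphisms, for all $T$ and $C$. A member of $Q$ with target in $\cS$ has the form $\Res_CX\to T$ with $X\to C$ smooth. To verify $(\ast)$ we may assume that $T$ is affine.

For an affine chart $U$ of $X$, the restriction $\Res_CU$ is a smooth affine $T$-scheme \cite[7.6]{BLR}, and $\Res_CU\to\Res_CX$ lies in $Q$. These morphisms cover. Indeed, finite disjoint unions of charts are charts, and a finite scheme over a (strictly) henselian local ring is a finite disjoint union of (strictly) henselian local schemes. Hence $Q\subset P$.

In general, after base change along a point of $\Res_CY$, we may assume that $Y=C$ and that $T$ is affine. Then $\Res_CX$ is covered by the charts $\Res_CU$. In the composite
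\[ \Res_CU\to\Res_{C'}U\to\Res_{C'}X, \]
the first morphism is smooth by the infinitesimal criterion, and the second is smooth by the case above. So $r_f$ is smooth, because $P$ is local on the source. In the nilpotent case the first morphism is surjective on affine points. Since the $\Res_{C'}U$ cover $\Res_{C'}X$, the morphism $r_f$ is covering.
\end{proof}

For a finitely generated free abelian group $N$, let $T[N]$ be the trivial square-zero extension of $T$ by $\mathcal O_T\otimes N$.

\begin{lemma}\label{SCHLESSINGER}
Let $X$ be smooth over $C=T[N_1\oplus N_2]$. Then
\[ c_X:X^+:=\Res_CX\to X^-:=\Res_{T[N_1]}X\times_{\Res_TX}\Res_{T[N_2]}X \]
is an isomorphism.
\end{lemma}

\begin{proof}
We show by induction that $c_X$ is $n$-connective, for all $T$ and $X$. The case $n=-1$ is empty. Assume the statement for $n$, and let $U\to X$ be an affine chart. The base change of $U^+\to U^-\times_{X^-}X^+$ along a point $S\to X^+$ is the morphism $c$ for the smooth $C_S$-stack $U\times_XC_S$. So $U^+\to U^-\times_{X^-}X^+$ is $n$-connective.

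Since $U^+\simeq U^-$, this morphism is a section of the base change of $c_X$ to $U^-$. That base change is therefore $(n+1)$-connective \cite[6.5.1.20]{HTT}. The $U^-$ cover $X^-$: locally, one first lifts the image of a point in $\Res_TX$ to a chart, and then extends the lift over both thickenings by Lemma~\ref{WEIL}. Hence $c_X$ is $(n+1)$-connective. We conclude by hypercompleteness.
\end{proof}

\begin{proposition}\label{DEFORMATION}
Let $\cA$ be $\cS$ or $\cA^{(\infty)}$. There are functors $\delta:\cV_\cA(T)\to\cV_\cA(\A^1_T)$, natural in $T$, which preserve finite products, fibrations, and pull-backs along fibrations, and which satisfy:
\begin{enumerate}
\item Over $\G_{m,T}$, the functor $\delta$ is pull-back from $T$.
\item The restriction $\delta_0$ at $0$ factors naturally through a functor $\cV_\cA(T)\to\cG(T)$ with the same exactness properties.
\item For a scheme $X$, $\delta_0X$ is the total space of the relative tangent bundle along the section.
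\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be the coordinate on $\A^1_T$. Let $C\to\A^1_T$ be the double cover $x(x-\lambda)=0$, pointed by the section $C'=\{x=0\}$. Define $\delta X$ to be the stack of pointed $T$-morphisms from $C$ to $X$. In other words, $\delta X$ is the fiber of $\Res_C(X\times_TC)\to X\times\A^1$ over the base point. This functor preserves limits, and it preserves smooth morphisms by Lemma~\ref{WEIL}. Over $\G_{m,T}$ the cover $C$ splits, which gives 1. At $\lambda=0$ we have $C=T[\Z]$, which gives 3.

Suppose that $X$ is a scheme. Then evaluation at $x=\lambda$ is an affine morphism of finite type $\delta X\to X\times\A^1$. Indeed, over the complement of the section it is the open immersion $\lambda\neq0$. Near the section we may assume that $T$ and $X$ are affine, because $C$ is topologically the union of its two sections; then \cite[7.6]{BLR} applies. Thus $\delta X\in\cS$.

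For 2., let $t_NX$ be the stack of pointed morphisms $T[N]\to X$. By Lemma~\ref{SCHLESSINGER}, the functor $N\mapsto t_NX$ preserves finite products. It thus defines a connective complex of abelian hypersheaves with underlying stack $t_\Z X=\delta_0X$. By Lemma~\ref{WEIL}, a smooth morphism $X\to Y$ induces a smooth and covering homomorphism $t_\Z X\to t_\Z Y$, that is, a fibration in $\cG(T)$.
\end{proof}

\end{document}
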